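\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\def\C{{\mathcal C}}
\def\G{{\mathcal G}}
\def\F{{\mathbb F}}
\def\ex{{\mathbb E}}
\def\pr{{\mathbb P}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{Var}

\title{Quantum state designs in depth two, and the anticoncentration of random regular graph states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the linear cluster state on $n$ qubits, with the qubits in random order and a random phase on each, is an approximate state $t$-design with additive error $O(2^{t/2}n^{-1/2})$ for every $t\le\frac15\log_2n$. Thus state designs can be prepared in depth two without ancillas. The best previous depth, $O(\log\log n+\log t)$, was regarded as optimal. We show that depth one does not suffice and that bounded depth forces $t=O(\log n)$, and we determine the order of the optimal depth as a function of the error.

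Moreover, we prove that random $d$-regular graph states anticoncentrate when the degree is unbounded, as conjectured by Ghosh, Hangleiter and Helsen, and we find the limiting distribution of their output probabilities.
\end{abstract}

\section{Introduction}

This paper concerns two questions on random quantum states. The first is how shallow a circuit can be if several copies of its output are to look Haar-random. The second is whether the graph state of a random regular graph of large degree has a well spread output distribution. Both are answered using the states
\[
|G,\theta\rangle=2^{-n/2}\sum_{z\in\{0,1\}^n}(-1)^{\sum_{uv\in G}z_uz_v}\,e^{i\theta\cdot z}\,|z\rangle ,
\]
where $G$ is a loopless multigraph on $[n]$ and $\theta\in\mathbb R^n$. To prepare $|G,\theta\rangle$, put qubit $v$ in the state $(|0\rangle+e^{i\theta_v}|1\rangle)/\sqrt2$ and apply a controlled-$Z$ gate along each edge. Unless stated otherwise, the angles $\theta_v$ are independent and uniform in $[0,2\pi)$.

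\subsection{The depth of approximate state designs}

A random pure state $\psi$ on $n$ qubits is an \emph{$\eps$-approximate $t$-design} if
\[
\big\|\ex\,(|\psi\rangle\langle\psi|)^{\otimes t}-\ex_{\phi\sim{\rm Haar}}(|\phi\rangle\langle\phi|)^{\otimes t}\big\|_1\le\eps .
\]
The left hand side is called the additive error. It measures how well the best experiment on $t$ copies distinguishes $\psi$ from a Haar-random state. A circuit of \emph{depth} $D$ has $D$ layers, each consisting of arbitrary one- and two-qubit gates on disjoint sets of qubits. Any pair of qubits may interact. All qubits start in $|0\rangle$, and any number of ancillas may be used if they are returned to $|0\rangle$. Let $D(n,t,\eps)$ be the least $D$ such that some probability distribution on circuits of depth $D$ produces an $\eps$-approximate $t$-design.

Upper bounds on this depth have fallen steadily. Local random circuits of polynomial depth give designs~\cite{BHH}, and so do circuits of diagonal gates~\cite{NKM,BS}. Schuster, Haferkamp and Huang~\cite{SHH} and LaRacuente and Leditzky~\cite{LL} reached depth logarithmic in $n$. Cui, Schuster, Brand\~ao and Huang~\cite{CSBH} obtained $O(\log t\cdot\log\log(nt/\eps))$, and Zhang, Vijay, Gu and Bao~\cite{ZVGB} obtained
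\begin{equation}\label{old}
D(n,t,\eps)=O\big(\log t+\log\log(n/\eps)\big)\qquad\text{for }t<n.
\end{equation}
See~\cite{DCM,U26} for recent bounds on unitary designs. Constant depth has been achieved with stronger operations, such as fan-out gates or measurements with feedforward~\cite{FPVY}. It is also reported for relative-error $2$- and $3$-designs in~\cite{ZCYZ}, with $O(n\log(n/\eps))$ ancillas. In the circuit model above, however, relative error requires depth $\Omega(\log\log n)$~\cite[Proposition 1]{SHH}.

For additive error, a lower bound matching~\eqref{old} is stated in~\cite{CSBH}, and on this basis~\eqref{old} has been described as optimal~\cite{CSBH,ZVGB}. The test behind that bound counts collisions on patches of qubits matched to the light cones of the circuit. As we understand it, the test therefore needs to know where the gates are. We show that the answer is quite different when the positions of the gates are random too.

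Let $\C(n,r)$ be the random state $|G,\theta\rangle$ in which $G$ is the union, with multiplicities, of $r$ independent uniformly random Hamilton paths on $[n]$. Thus $\C(n,1)$ is a linear cluster state with shuffled qubits and random phases. Since a path is the union of two matchings, $\C(n,1)$ is prepared in depth two, without ancillas.

\begin{thm}\label{thm:main}
Suppose that $n$ is sufficiently large, $1\le t\le\frac15\log_2n$ and $1\le r\le n^{1/5}$. Then $\C(n,r)$ is an $\eps$-approximate $t$-design with
\[
\eps=100\cdot2^{t/2}\,n^{-r/2}.
\]
\end{thm}

In particular, the lower bound of~\cite{CSBH} does not hold for arbitrary distributions on circuits. The next theorem gives bounds that do. For bounded $r$ it shows that the range of $t$ in Theorem~\ref{thm:main} is optimal up to a constant factor, and that the error cannot be smaller than an inverse power of $n$.

\begin{thm}\label{thm:lower}
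Suppose that $t\ge2$ and that a distribution on circuits of depth $D$ produces an $\eps$-approximate $t$-design.
\begin{itemize}
\item[(a)] If $D\le1$ and $n$ is sufficiently large, then $\eps>1/5$.
\item[(b)] We have $\eps+2^{-n}\ge(8n)^{-2^D}$.
\item[(c)] If $\eps\le1$ and $t\le2^{n/2}$, then $t=O(2^D\log(nt))$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:depth}
Suppose that $n$ is sufficiently large, $2\le t\le\frac15\log_2n$ and $\exp(-n^{1/5})\le\eps\le1/5$. Then
\[
D(n,t,\eps)=\Theta\left(\log\left(2+\frac{\log(1/\eps)}{\log n}\right)\right).
\]
If in addition $\eps\ge n^{-1/3}$, then $D(n,t,\eps)=2$.
\end{cor}

\begin{remark}
(a) The proof of Theorem~\ref{thm:main} is unchanged if the angles are uniform among the multiples of $2\pi/m$, for any integer $m>t$. For $t\le3$ one may take $m=4$, which gives Clifford circuits.

(b) Theorem~\ref{thm:main} shows that $\Omega(\log n)$ copies are needed to tell the output of an unknown depth-two circuit from a Haar-random state, even with joint measurements.
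\end{remark}

Theorem~\ref{thm:lower} also matches~\eqref{old} when $t<n$, $2^{-n}\le\eps\le1/5$ and $t+\log(1/\eps)\ge(\log n)^{1+c}$ for a constant $c>0$. So the following formula remains unproved only when $t>\frac15\log_2n$ and $t+\log(1/\eps)=(\log n)^{1+o(1)}$.

\begin{con}\label{con}
For $2\le t<n$ and $2^{-n}\le\eps\le1/5$,
\[
D(n,t,\eps)=\Theta\left(\log\left(2+\frac{t+\log(1/\eps)}{\log n}\right)\right).
\]
\end{con}

\subsection{The anticoncentration of random regular graph states}

Measuring the graph state of $G$ in random bases of the $X$--$Y$ plane gives the outcome $x\in\{0,1\}^n$ with probability $p(x)=|\langle x|H^{\otimes n}|G,\theta\rangle|^2$, where $H$ is the Hadamard gate. A random graph state \emph{anticoncentrates} if
\[
m_2=\ex\Big[2^n\sum_xp(x)^2\Big]
\]
is bounded. This is a standard ingredient in arguments that sampling from $p$ is classically hard.

Let $\G(n,d)$ be the uniformly random $d$-regular graph on $[n]$, where $dn$ is even. In the worst case, $d$-regular graph states are hard to simulate exactly when $3\le d\le n-4$~\cite{GDH}. Ghosh, Hangleiter and Helsen~\cite{GHH} studied the average case. For the pairing model and for unions of $d$ random perfect matchings, with $3\le d=o(n^{1/2})$, they proved that $m_2$ is $2+o(1)$ for odd $d$ and $3+o(1)$ for even $d$. For $\G(n,d)$ they deduced $m_2\le(3+o(1))2^{d^2}$, which gives anticoncentration for fixed $d\ge3$. They conjectured that it also holds for growing $d$. We prove this and determine all the moments.

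\begin{thm}\label{thm:regular}
Let $G\sim\G(n,d)$, where $\min\{d,n-d\}\to\infty$. For every fixed $t\ge1$ and every $x$,
\[
\ex\,(2^np(x))^t=\begin{cases}t!+o(1)&\text{if $d$ is odd},\\(2t-1)!!+o(1)&\text{if $d$ is even}.\end{cases}
\]
Hence $2^np(x)$ is asymptotically exponential for odd $d$, and asymptotically the square of a standard normal variable for even $d$.
\end{thm}

\begin{cor}\label{cor:regular}
There is an absolute constant $C$ such that $m_2\le C$ for $\G(n,d)$ whenever $3\le d\le n-4$.
\end{cor}

Theorems~\ref{thm:main} and~\ref{thm:regular} come from the same sum. In each case a $t$-th moment is a sum over assignments of vectors in $\F_2^{2t}$ to the vertices. Assignments confined to certain affine subspaces give the main term, and a second moment calculation shows that those close to such a subspace add very little. For $t=2$ and unions of perfect matchings this is the sum analysed in~\cite{GHH}, which is the closest earlier work to both theorems.

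Limits are taken as $n\to\infty$, and logarithms are natural unless a base is shown. Implicit constants are absolute, except in Section~\ref{sec:regular}, where they may depend on $t$. We have not optimised the numerical constants.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

For $b\in\F_2^{2t}=\{0,1\}^{2t}$ define the integer
\[
h(b)=\sum_{i=1}^tb_i-\sum_{i=t+1}^{2t}b_i,\qquad\text{and let}\qquad B=\{b:h(b)=0\}.
\]
Every vector in $B$ has even weight. A \emph{configuration} $s$ assigns a vector $s_v\in\F_2^{2t}$ to each vertex $v$. For a loopless multigraph $\Gamma$ let
\[
\chi_\Gamma(s)=(-1)^{\sum_{uv\in\Gamma}s_u\cdot s_v}.
\]
Let $\lambda(s)=\ex\chi_P(s)$, where $P$ is a uniformly random Hamilton path on $[n]$, and put
\[
S=2^{-tn}\sum_{s\in B^n}\lambda(s)^{2r}.
\]
We bound the trace norm by the Hilbert--Schmidt norm in the usual way. This reduces Theorem~\ref{thm:main} to the following estimate.

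\begin{thm}\label{thm:second}
Under the assumptions of Theorem~\ref{thm:main}, $S\le t!\,(1+9000\cdot2^tn^{-r})$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho=\ex(|\psi\rangle\langle\psi|)^{\otimes t}$ for $\psi\sim\C(n,r)$. An entry of $\rho$ has a row index $(z^1,\dots,z^t)$ and a column index $(z^{t+1},\dots,z^{2t})$, with each $z^i\in\{0,1\}^n$. Together they form the configuration $s_v=(z^1_v,\dots,z^{2t}_v)$, and the entry equals
\begin{equation}\label{entry}
2^{-tn}\,\ex\chi_G(s)\prod_v\ex\,e^{i\theta_vh(s_v)}=2^{-tn}\,\ex\chi_G(s)\,{\bf1}[s\in B^n].
\end{equation}
The $r$ paths are independent, so $\ex\chi_G(s)=\lambda(s)^r$. Hence $\tr\rho^2=2^{-tn}S$.

The Haar moment is $\Pi/R$, where $\Pi$ is the projection onto the symmetric subspace (see~\cite{Har}) and
\[
R=\binom{2^n+t-1}{t}\le\frac{2^{tn}}{t!}\exp(t^22^{-n}).
\]
The operator $\rho$ has trace one and is supported on this subspace. By Cauchy--Schwarz and Theorem~\ref{thm:second},
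\[
\|\rho-\Pi/R\|_1^2\le R\,\|\rho-\Pi/R\|_2^2=R\tr\rho^2-1\le\exp(t^22^{-n})\frac S{t!}-1\le10^4\cdot2^tn^{-r}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:second}}

\subsection{Large affine subspaces in $B$}

Let $M$ be a perfect matching of $[2t]$. A pair of $M$ \emph{crosses} if exactly one of its elements is at most $t$. Define
\[
K_M=\{b:\ b_i=b_j\text{ for crossing pairs }ij\in M,\ \ b_i\ne b_j\text{ for all other pairs }ij\in M\}.
\]
The two halves of $[2t]$ contain equally many non-crossing pairs, so $K_M\subseteq B$. The set $K_M$ is a coset of
\[
\Lambda_M={\rm span}\{e_i+e_j:ij\in M\}.
\]
This subspace has dimension $t$, satisfies $\Lambda_M^\perp=\Lambda_M$, and determines $M$. Call $M$ \emph{crossing} if all its pairs cross, or equivalently if $0\in K_M$. There are $t!$ crossing matchings, and $(2t-1)!!\le2^tt!$ matchings in all.

\begin{lemma}\label{lem:affine}
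Let $A\subseteq\F_2^{2t}$ be an affine subspace of dimension at least $t$. Then either $A=K_M$ for some $M$, or $|A\setminus B|\ge|A|/(2t)$.
\end{lemma}

\begin{proof}
Let $\kappa_i=1$ for $i\le t$ and $\kappa_i=-1$ for $i>t$, so that $-2h(b)=\sum_i\kappa_i(-1)^{b_i}$. Identify $A$ with its direction space by a translation. Each of the $2t$ summands then becomes a character, up to sign.

If $h$ vanishes on $A$, then the summands cancel in pairs, because distinct characters are linearly independent. These pairs form a matching $M$ with $A\subseteq K_M$, and equality follows by comparing dimensions.

Otherwise $h|_A$ is a nonzero combination of at most $2t$ characters, and we use the uncertainty principle~\cite{DS}. By Cauchy--Schwarz and Parseval's identity,
\[
\max_Ah^2\le\frac{2t}{|A|}\sum_{b\in A}h(b)^2\le\frac{2t\,|A\setminus B|}{|A|}\max_Ah^2.\qedhere
\]
\end{proof}

Fix $M$ and $a\in K_M$. Given a configuration $s$, write $c_v=s_v+a$, so that $s_v\in K_M$ if and only if $c_v\in\Lambda_M$. Since $a\cdot a=0$, in $\F_2$ we have
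\begin{equation}\label{shift}
\sum_{uv\in\Gamma}s_u\cdot s_v=\sum_v\deg_\Gamma(v)\,a\cdot c_v+\sum_{uv\in\Gamma}c_u\cdot c_v .
\end{equation}

\begin{lemma}\label{lem:average}
Suppose that all degrees of $\Gamma$ are even. Let $V$ be a set of vertices whose vectors $s_v$ are independent and uniform in $K_M$, and let all other vectors be fixed. Put $L=\{u:s_u\notin K_M\}$. Then the mean of $\chi_\Gamma(s)$ is zero unless
\[
\sum_{u\in L:\ uv\in\Gamma}c_u\in\Lambda_M\qquad\text{for every }v\in V,
\]
where edges are counted with multiplicity.
\end{lemma}

\begin{proof}
The first sum on the right of~\eqref{shift} vanishes, and edges with no end in $L$ contribute zero to the second. Thus $\chi_\Gamma(s)=\pm\prod_{v\in V}(-1)^{c_v\cdot\tau_v}$, where $\tau_v$ is the sum in the statement and the sign is not random. The factors are independent, and the factor of $v$ has mean zero unless $\tau_v\in\Lambda_M^\perp=\Lambda_M$.
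\end{proof}

For $s\in B^n$ let $j_M(s)=|\{v:s_v\notin K_M\}|$. In the rest of this section put
\[
\delta=10^{-4}\,2^{-t}.
\]
Call $s$ \emph{near} if $j_M(s)\le\delta n$ for some $M$, and \emph{far} otherwise. Write $S=S_{\rm near}+S_{\rm far}$ accordingly.

\subsection{Near configurations}

\begin{lemma}\label{lem:near}
Fix $M$, a set $L\subseteq[n]$ of size $j$, and vectors $s_u\in B\setminus K_M$ for $u\in L$. Let the other vectors be independent and uniform in $K_M$. Put $k=j$ if $M$ is crossing and $k=j+1$ otherwise. If $k\ge1$, then for every integer $m\ge1$,
\[
\ex_s\,\lambda(s)^{2m}\le\left(\frac{28mk}n\right)^{2mk}.
\]
\end{lemma}

\begin{proof}
We may assume that $28mk<n$. Add a vertex $0$ carrying the zero vector, and close each Hamilton path to a cycle through it. This does not change $\chi$. So $\lambda(s)^{2m}=\ex\chi_\Gamma(s)$, where $\Gamma$ is the union of $2m$ independent uniformly random Hamilton cycles on $\{0\}\cup[n]$. The set $L^*$ of vertices whose vector is outside $K_M$ is $L$ if $M$ is crossing, and $L\cup\{0\}$ otherwise. Thus $|L^*|=k$. By Lemma~\ref{lem:average}, $\ex_s\lambda(s)^{2m}$ is at most the probability of the event $\mathcal E$ that no vertex of $[n]\setminus L$ is joined to $L^*$ by exactly one edge.

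Orient each cycle at random. Reveal the successors and predecessors of the vertices of $L^*$ in the $2m$ cycles one at a time, skipping those that are already known. There are at most $4mk$ steps. Call a step a \emph{repeat} if the vertex it finds lies in $L^*\cup\{0\}$ or was found at an earlier step.

Let $x_1$ be the number of steps that are not repeats. Let $x_2$ and $x_3$ be the numbers of repeats that find a vertex outside and inside $L^*$, respectively. Counting the ends of edges at $L^*$ gives
\[
4mk=x_1+x_2+2x_3.
\]
On $\mathcal E$, every vertex of $[n]\setminus L$ that is found must be found again, so $x_1\le x_2$. Hence $\mathcal E$ forces at least $2mk$ repeats.

At any step, fewer than $2k$ arcs of the current cycle are known, and they split its vertices into directed paths. The next vertex found is uniform among the first (or last) vertices of the other paths, of which there are at least $n-2k$. At most $k+1+4mk\le6mk$ of these give a repeat. So, given the past, a step is a repeat with probability at most $6mk/(n-2k)\le7mk/n$. Therefore $\pr(\mathcal E)\le2^{4mk}(7mk/n)^{2mk}$.
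\end{proof}

Since $|\lambda|\le1$, we have $\lambda^{2r}\le\lambda^{2m}$ for $m\le r$. Put
\[
T_k=\min_{1\le m\le r}(28mk/n)^{2mk}\quad(k\ge1),\qquad T_0=1.
\]
For given $M$ and $j$, there are at most $\binom nj4^{tj}$ choices of $L$ and its vectors, and $2^{t(n-j)}$ choices of the other vectors. As $\delta n\ge1$, Lemma~\ref{lem:near} gives
\begin{align}
S_{\rm near}&\le t!\sum_{0\le j\le\delta n}\binom nj2^{tj}\,T_j+2^tt!\sum_{0\le j\le\delta n}\binom nj2^{tj}\,T_{j+1}\nonumber\\
&\le t!\left(1+\sum_{1\le k\le2\delta n}\binom{n+1}k2^{tk}\,T_k\right).\label{nearsum}
\end{align}
Taking $m=1$, the $k$-th term of the last sum is at most
\[
\left(\frac{e(n+1)}k\cdot2^t\cdot\frac{784k^2}{n^2}\right)^k\le\left(\frac{2200\cdot2^tk}n\right)^k\le2^{-k}.
\]
So the terms with $k>n^{1/4}$ contribute at most $2^{1-n^{1/4}}$.

For $k\le n^{1/4}$ take $m=r$. Since $r\le2^{r-1}$ and $56rk\le\sqrt n$,
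\[
\left(\frac{28rk}n\right)^{2r}\le\left(\frac{28k}n\right)^2\left(\frac{56rk}n\right)^{2r-2}\le\left(\frac{28k}n\right)^2n^{1-r}.
\]
With $\xi=2200\cdot2^tn^{-r}$, the $k$-th term is therefore at most $(\xi k)^k\le\xi k\,2^{1-k}$, as $\xi k\le1/2$. These terms sum to at most $4\xi$. By~\eqref{nearsum},
\begin{equation}\label{near}
S_{\rm near}\le t!\left(1+8800\cdot2^tn^{-r}+2^{1-n^{1/4}}\right).
\end{equation}

\subsection{Far configurations}

For these we use a transfer matrix. Its norm is controlled by the following lemma, which is proved in Section~\ref{sec:norm}.

\begin{lemma}\label{lem:norm}
Let $\mu$ be a probability distribution on $B$ with $\mu(K_M)\le1-\delta$ for every $M$. Let $W_\mu$ be the matrix with entries $\mu(b)^{1/4}(-1)^{b\cdot b'}\mu(b')^{1/4}$ for $b,b'\in B$. Then its operator norm satisfies
\[
\|W_\mu\|^4\le4^t\left(1-\frac{\delta^2}{4t^3}\right).
\]
\end{lemma}

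The \emph{type} of $s\in B^n$ is the empirical distribution $\mu$ of its $n$ vectors. By symmetry $\lambda(s)$ depends only on the type, and we write it as $\lambda(\mu)$. There are at most $(n+1)^{|B|}$ types. The number $N(\mu)$ of configurations of type $\mu$ satisfies
\begin{equation}\label{types}
N(\mu)\prod_b\mu(b)^{n\mu(b)}\ge(n+1)^{-|B|},
\end{equation}
where $0^0=1$; see~\cite[Section 11.1]{CT}.

Consider the polynomial in variables $(x_b)_{b\in B}$ given by
\[
f(x)=\sum_{s\in B^n}\ \prod_{v=1}^{n-1}(-1)^{s_v\cdot s_{v+1}}\prod_{v=1}^nx_{s_v}.
\]
Its coefficient of $\prod_bx_b^{n\mu(b)}$ is $N(\mu)\lambda(\mu)$. Cauchy's estimate on the torus $|x_b|=\mu(b)^{1/2}$, together with~\eqref{types}, gives
\[
N(\mu)\lambda(\mu)^2\le\frac{\max|f|^2}{N(\mu)\prod_b\mu(b)^{n\mu(b)}}\le(n+1)^{|B|}\max|f|^2,
\]
where the maximum is over this torus.

For $x$ on the torus choose $w_b$ with $w_b^2=x_b$. Then $f(x)=w^{\mathsf T}W^{n-1}w$, where $W$ has entries $w_b(-1)^{b\cdot b'}w_{b'}$. The matrix $W$ is obtained by multiplying $W_\mu$ on both sides by a diagonal unitary matrix, so $\|W\|=\|W_\mu\|$. Also $\|w\|^2=\sum_b\mu(b)^{1/2}\le2^t$. If $\mu$ is the type of a far configuration, Lemma~\ref{lem:norm} yields
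\[
|f(x)|^2\le4^t\,\|W_\mu\|^{2(n-1)}\le2^{tn+t}\exp\left(-\frac{\delta^2(n-1)}{8t^3}\right).
\]
We now sum over types, using $\lambda^{2r}\le\lambda^2$, $|B|\le4^t\le n^{2/5}$ and $\delta^2n\ge10^{-8}n^{3/5}$. For large $n$,
\begin{equation}\label{far}
S_{\rm far}\le(n+1)^{2|B|}\,2^t\exp\left(-\frac{\delta^2(n-1)}{8t^3}\right)\le e^{-\sqrt n}.
\end{equation}
Since $r\le n^{1/5}$, both $2^{1-n^{1/4}}$ and $e^{-\sqrt n}$ are $o(n^{-r})$. Theorem~\ref{thm:second} follows from~\eqref{near} and~\eqref{far}.\qed

\subsubsection{Proof of Lemma~\ref{lem:norm}}\label{sec:norm}

We express $\tr W_\mu^4$ through the probability that two random frequencies are orthogonal, and extract a subspace when this probability is close to one. The argument is in the spirit of the stabiliser test of Gross, Nezami and Walter~\cite{GNW}.

Let $y=\sqrt\mu$, extended by zero to $\F_2^{2t}$. Put
\[
\hat y(u)=\sum_by(b)(-1)^{u\cdot b},\qquad\nu(u)=4^{-t}\hat y(u)^2,\qquad g(u)=\sum_by(b)y(b+u).
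\]
By Parseval's identity $\nu$ is a probability distribution. Moreover $\hat g=4^t\nu$, and so $g(u)=\sum_{u'}\nu(u')(-1)^{u\cdot u'}$. As $W_\mu$ is real and symmetric,
\begin{align*}
\|W_\mu\|^4\le\tr W_\mu^4&=\sum_{b_1,b_2,b_3,b_4}y(b_1)y(b_2)y(b_3)y(b_4)(-1)^{(b_1+b_3)\cdot(b_2+b_4)}\\
&=\sum_ug(u)\hat g(u)=4^t(1-2\eta),
\end{align*}
where $\eta$ is the probability that $u\cdot u'=1$ for independent $u,u'\sim\nu$. It remains to show that $\eta\ge\delta^2/(2t)^3$.

Let $\alpha(u)=\nu\{u':u\cdot u'=1\}$, which has mean $\eta$ under $\nu$. Let $U$ be the span of all $u$ with $\alpha(u)\le\sqrt{\eta/(2t)}$. By Markov's inequality, $\nu(U)\ge1-\sqrt{2t\eta}$; this also holds if $\eta=0$. The space $U$ has a basis of at most $2t$ such vectors, so a union bound gives $\nu(U^\perp)\ge1-\sqrt{2t\eta}$. Let $Q$ be one of $U$ and $U^\perp$ with dimension at least $t$. In either case
\[
\nu(Q^\perp)\ge1-\sqrt{2t\eta}.
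\]

Averaging $y$ over the cosets of $Q$ multiplies $\hat y$ by the indicator of $Q^\perp$. Parseval's identity therefore gives
\[
\nu(Q^\perp)=\sum_A\frac1{|A|}\Big(\sum_{b\in A}y(b)\Big)^2,
\]
where $A$ runs over the cosets of $Q$. By Cauchy--Schwarz, the term of $A$ is at most $\mu(A)\,|A\cap B|/|A|$. By Lemma~\ref{lem:affine} this is at most $(1-\frac1{2t})\mu(A)$ unless $A=K_M$ for some $M$. At most one coset has that form, because $Q=\Lambda_M$ determines $M$, and the other cosets have total mass at least $\delta$. Hence $\nu(Q^\perp)\le1-\delta/(2t)$. It follows that $\delta/(2t)\le\sqrt{2t\eta}$, as required.\qed

\section{Proofs of Theorem~\ref{thm:lower} and Corollary~\ref{cor:depth}}

\subsection{Proof of Theorem~\ref{thm:lower}}

Taking a partial trace shows that an $\eps$-approximate $t$-design is also an $\eps$-approximate $2$-design. In each part we give one test that works for all circuits of depth $D$, whatever the positions of their gates.

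\medskip\noindent(a) Take two copies. For each $v$, measure the operator that swaps the two copies of qubit $v$, and let $X$ be the number of outcomes $-1$. The product of these operators swaps the two copies entirely. So for a Haar-random state $X$ is ${\rm Bin}(n,1/4)$ conditioned on being even. By the local limit theorem, the event
\[
\mathcal E=\{|X-n/4|\le\sqrt{3n}/4\}
\]
has probability $\pr(|Z|\le1)+o(1)$, where $Z$ is standard normal. Note that $\pr(|Z|\le1)>0.68$.

The output $\psi$ of a circuit of depth at most one is a product of pure states on one or two qubits. A one-qubit factor gives the outcome $+1$. A two-qubit factor gives two equal outcomes, which are $-1$ with probability $(1-\tr\psi_v^2)/2\le1/4$. Here $\psi_v$ is the reduced state of either qubit. Thus $X/2$ is a sum of independent Bernoulli variables with means at most $1/4$, and $\frac32\ex X\le\var X\le2\,\ex X$.

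If $\ex X\le n/5$, then $\pr(\mathcal E)=o(1)$ by Chebyshev's inequality. Otherwise $\var X\ge3n/10$, and the Berry--Esseen theorem gives $\pr(\mathcal E)\le\pr(|Z|\le\sqrt{5/8})+o(1)$, where $\pr(|Z|\le\sqrt{5/8})<0.58$. Both estimates are uniform over circuits. Hence $\eps>2(0.68-0.58)=1/5$ for large $n$.

\medskip\noindent(b) Let $\ell=2^D$. We may assume that $\ell<n$. Suppose that the circuit $U$ maps the all-zero state to $\psi\otimes|0\rangle$, where $|0\rangle$ is the state of the ancillas. For each qubit $i$, including the ancillas, the projection $P_i=U|1\rangle\langle1|_iU^\dagger$ acts on at most $\ell$ qubits. The common kernel of the $P_i$ is spanned by $\psi\otimes|0\rangle$.

Let $P_i'=\langle0|P_i|0\rangle$ be the compression to the output qubits. It is positive semidefinite, acts on at most $\ell$ qubits, and satisfies $\langle\psi|P_i'|\psi\rangle=0$. Some $P_i'$ is nonzero, for otherwise every vector $\phi\otimes|0\rangle$ would be in the common kernel. So there is a set $A$ of $\ell$ output qubits whose reduced state $\psi_A$ is singular, and then
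\[
\tr\psi_A^2\ge(2^\ell-1)^{-1}\ge2^{-\ell}+4^{-\ell}.
\]
Every other set of $\ell$ qubits has $\tr\psi_A^2\ge2^{-\ell}$.

Now average, over all sets $A$ of $\ell$ qubits, the operator that swaps the two copies of $A$. The result has norm at most one, and its expectation in $\psi^{\otimes2}$ is at least $2^{-\ell}+(4n)^{-\ell}$. For a Haar-random state its expectation is $(2^\ell+2^{n-\ell})/(2^n+1)\le2^{-\ell}+2^{\ell-n}$. Thus $(4n)^{-\ell}\le\eps+2^{\ell-n}$, and dividing by $2^\ell$ proves (b).

\medskip\noindent(c) This is a counting argument of the kind used in~\cite{BHH}. We may assume that $2^D\le t$. Put $m=n2^D$. The output depends only on the gates in the backward light cones of the output qubits, and we discard all other gates. At most $m$ gates remain, on at most $m$ qubits. After relabelling the ancillas and padding with identities, there are at most $m^{2m}$ choices for their positions.

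Let $\gamma=(10t)^{-1/2}$. Partition the two-qubit unitaries into $(m/\gamma)^{O(1)}$ sets of diameter at most $\gamma/m$ in operator norm. This divides the circuits into
\[
J\le\exp(O(m\log(mt)))
\]
classes. Two circuits in one class produce vectors at distance at most $\gamma$. Fidelity does not decrease under partial trace, so their outputs satisfy $|\langle\psi|\phi\rangle|^2\ge1-\gamma^2$.

Choose one output $\phi$ from each class, and project onto the span of the vectors $\phi^{\otimes t}$. This test accepts $t$ copies of any output with probability at least $(1-\gamma^2)^t\ge0.9$. It accepts $t$ copies of a Haar-random state with probability at most $J/R$, where $R\ge(2^n/t)^t\ge2^{nt/2}$ is as in Section~\ref{sec:main}. Since $\eps\le1$, we get $J\ge0.4R$. Taking logarithms gives $nt=O(n2^D\log(nt))$.\qed

\subsection{Proof of Corollary~\ref{cor:depth}}

The lower bounds follow from Theorem~\ref{thm:lower}(a) and (b). For the upper bounds put $r=\lceil3\log(1/\eps)/\log n\rceil$, which is at most $n^{1/5}$. By Theorem~\ref{thm:main}, the error of $\C(n,r)$ is at most
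\[
100\,n^{1/10-r/2}\le n^{-r/3}\le\eps .
\]
If $\eps\ge n^{-1/3}$, then $r=1$ and the depth is two. In general we parallelise the diagonal gates as in~\cite{MN}. Use $\lceil\log_2r\rceil$ layers of controlled-NOT gates to make $r$ copies of each qubit in the computational basis. Apply the gates of the $i$-th path to the $i$-th copies, in two layers, and then undo the copying. The initial one-qubit gates are absorbed into the first layer, so the depth is $2+2\lceil\log_2r\rceil$.\qed

\section{Proofs of Theorem~\ref{thm:regular} and Corollary~\ref{cor:regular}}\label{sec:regular}

\subsection{Proof of Theorem~\ref{thm:regular}}

Changing $x$ only shifts $\theta$, so we may take $x=0$. Let $\lambda_d(s)=\ex\chi_G(s)$ for $G\sim\G(n,d)$. As in~\eqref{entry},
\[
\ex\,(2^np(0))^t=2^{-tn}\sum_{s\in B^n}\lambda_d(s).
\]
For $s\in K_M^n$, identity~\eqref{shift} gives $\lambda_d(s)=\prod_v(-1)^{d\,a\cdot c_v}$. The average of this over $K_M^n$ is one if $d$ is even or $M$ is crossing, and zero otherwise. Two different sets $K_M^n$ share at most $2^{(t-1)n}$ configurations. So the stated moments follow once we prove that
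\begin{equation}\label{goal}
2^{-tn}\sum_{s\in B^n\setminus\bigcup_MK_M^n}|\lambda_d(s)|=o(1).
\end{equation}
The limit laws then follow by the method of moments.

Taking complements multiplies $\chi_G(s)$ by a sign that does not depend on $G$. We may therefore assume that $q=d/(n-1)\le1/2$. The number of $d$-regular graphs on $[n]$ is asymptotic to
\[
\sqrt2\,e^{1/4}\big(q^q(1-q)^{1-q}\big)^{\binom n2}\binom{n-1}d^n
\]
for all $1\le d\le n-2$ with $dn$ even~\cite{MW1,MW2,LW}. Hence the binomial random graph $\G(n,q)$ satisfies
\begin{equation}\label{reg}
\pr(\G(n,q)\text{ is $d$-regular})\sim\sqrt2\,e^{1/4}\,\pr({\rm Bin}(n-1,q)=d)^n=e^{-o(dn)}.
\end{equation}
Conditioned on being $d$-regular, $\G(n,q)$ is distributed as $\G(n,d)$.

In this section $\delta>0$ is a sufficiently small constant depending on $t$. Call $b\in B$ \emph{popular} for $s$ if it occurs at least $4^{-t}\delta n$ times. All but at most $\delta n$ vertices carry popular vectors. We split the sum in~\eqref{goal} into three parts.

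\medskip\noindent{\em Case 1: there are popular $b_1,\dots,b_4$, not necessarily distinct, with $(b_1+b_2)\cdot(b_3+b_4)=1$.}
Write the indicator of $d$-regularity as a Fourier integral. For $G\sim\G(n,q)$ this gives
\[
\big|\ex\,\chi_G(s){\bf1}[G\text{ is $d$-regular}]\big|\le\max_{\varphi\in\mathbb R^n}\prod_{u<v}|1-q+q\zeta_{uv}|,\qquad\zeta_{uv}=(-1)^{s_u\cdot s_v}e^{i(\varphi_u+\varphi_v)}.
\]
Choose $m=\lfloor4^{-t-1}\delta n\rfloor$ pairs of vertices $u,u'$ carrying $b_1,b_2$, and $m$ pairs $v,v'$ carrying $b_3,b_4$, with all $4m$ vertices distinct. They give $m^2$ edge-disjoint $4$-cycles $uvu'v'$, and on each of them
\[
\zeta_{uv}\,\zeta_{u'v'}\,\overline{\zeta_{uv'}}\,\overline{\zeta_{u'v}}=-1.
\]
So one of these four numbers $\zeta$ has $|\arg\zeta|\ge\pi/4$, and then
\[
|1-q+q\zeta|^2=1-2q(1-q)(1-{\rm Re}\,\zeta)\le1-q/4 .
\]
All other factors have modulus at most one. By~\eqref{reg}, $|\lambda_d(s)|\le e^{-qm^2/8+o(dn)}=e^{-\Omega(dn)}$. Since $d\to\infty$, these configurations contribute $o(1)$ to~\eqref{goal}.

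\medskip\noindent{\em Case 2: fewer than $2^t$ vectors are popular.}
The number of such configurations is
\[
O\Big((2^t-1)^n\sum_{j\le\delta n}\binom nj4^{tj}\Big),
\]
which is $o(2^{tn})$ when $\delta$ is small.

\medskip\noindent{\em Case 3: neither of the above.}
The differences of popular vectors span a self-orthogonal subspace, which has dimension at most $t$. As at least $2^t$ vectors are popular, they form an affine subspace of dimension $t$ in $B$. By Lemma~\ref{lem:affine} it is some $K_M$, and so $1\le j_M(s)\le\delta n$. We use the following lemma, whose proof is given below.

\begin{lemma}\label{lem:parity}
Let $L'\subseteq L\subseteq[n]$, where $1\le|L|=j\le\delta n$ and $|L'|\ge j/2$. For $v\notin L$ let $\sigma_v(G)$ be the parity of $|N_G(v)\cap L'|$. If $n$ is large, then for every $\sigma\in\F_2^{[n]\setminus L}$,
\[
\pr\big(\sigma(\G(n,d))=\sigma\big)\le(15000j/n)^{3j}.
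\]
\end{lemma}

Fix $M$, a set $L$ of size $j$, and vectors $s_u\in B\setminus K_M$ for $u\in L$. Let the other vectors be independent and uniform in $K_M$. For $u\in L$ we have $c_u\notin\Lambda_M^\perp$. By averaging, there is $c\in\Lambda_M$ such that $L'=\{u\in L:c\cdot c_u=1\}$ has at least $j/2$ elements.

Now $\lambda_d(s)^2=\ex\chi_\Gamma(s)$, where $\Gamma$ is the union of independent graphs $G,G'\sim\G(n,d)$. Apply Lemma~\ref{lem:average} to $\Gamma$, and take the inner product of its condition with $c$. With Lemma~\ref{lem:parity} this gives
\[
\big(\ex_s|\lambda_d(s)|\big)^2\le\ex_s\lambda_d(s)^2\le\pr\big(\sigma(G)=\sigma(G')\big)\le(15000j/n)^{3j}.
\]
For small $\delta$, Case 3 therefore contributes at most
\[
(2t-1)!!\sum_{1\le j\le\delta n}\binom nj2^{tj}\left(\frac{15000j}n\right)^{3j/2}=\sum_{1\le j\le\delta n}\Big(O\big(\sqrt{j/n}\big)\Big)^j=O(n^{-1/2}).
\]
This proves~\eqref{goal}.\qed

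\subsubsection{Proof of Lemma~\ref{lem:parity}}

We use switchings. First we recall the standard bound
\begin{equation}\label{subgraph}
\pr(F\subseteq\G(n,d))\le(20d/n)^{|F|}\qquad\text{for every set $F$ of at most $dn/8$ edges}.
\end{equation}
This is trivial if $d\ge n/20$. Otherwise fix $uv\in F$. A $d$-regular graph containing $F$ has at least $dn-2|F|-2d(d+1)\ge dn/2$ oriented edges $xw\notin F$ with $x\notin N[u]$ and $w\notin N[v]$. Replacing $uv,xw$ by $ux,vw$ gives a $d$-regular graph containing $F\setminus\{uv\}$, and each such graph arises at most $d^2$ times. Induction on $|F|$ gives~\eqref{subgraph}.

Call $G$ \emph{good} if it has the following two properties.
\begin{itemize}
\item[(i)] For every set $A$ of at most $7j$ vertices, fewer than $dj/8$ edges join $L'$ to $A$.
\item[(ii)] Any two sets of at least $n/4$ vertices, not necessarily disjoint, are joined by at least $dn/100$ edges.
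\end{itemize}
Put $k=\lceil dj/8\rceil$. By~\eqref{subgraph}, property (i) fails with probability at most
\[
\binom n{7j}\binom{7j^2}k\left(\frac{20d}n\right)^k\le\left(\frac nj\right)^{7j}\left(\frac{3100j}n\right)^k\le\left(\frac jn\right)^{3j},
\]
provided $\delta\le3100^{-2}$ and $d\ge160$. In $\G(n,q)$, the expected number of edges joining two sets as in (ii) is at least $dn/33$. By the Chernoff bound, a union bound over $4^n$ pairs of sets, and~\eqref{reg}, property (ii) fails in $\G(n,d)$ with probability $e^{-\Omega(dn)}\le e^{-2n}\le(j/n)^{3j}$. Thus the probability $\beta$ that $\G(n,d)$ is not good is at most $2(j/n)^{3j}$.

Let $Y(G)=\{v\notin L:\sigma_v(G)\ne\sigma_v\}$ and $\pi_i=\pr(|Y(G)|=2i)$. Suppose that $G$ is good and $|Y(G)|=2i$, where $0\le i<3j$. Choose an edge $uv$ with $u\in L'$ and $v\notin L\cup Y(G)$. By (i) there are at least $dj/2-2\cdot dj/8=dj/4$ choices. Next choose an oriented edge $xw$ with
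\[
x\notin N(u)\cup L\cup Y(G),\qquad w\notin N[v]\cup L.
\]
Each condition leaves at least $n/4$ vertices, so by (ii) there are at least $dn/100$ choices. Replace $uv,xw$ by $ux,vw$. The result is a simple $d$-regular graph $G'$ with $Y(G')=Y(G)\cup\{v,x\}$.

To reverse the switching, choose $v,x\in Y(G')$ and a neighbour of each. This can be done in at most $(6j)^2d^2$ ways. Hence
\[
\pi_i\le\beta+\frac{36j^2d^2}{(dj/4)(dn/100)}\,\pi_{i+1}=\beta+\frac{14400j}n\,\pi_{i+1}.
\]
Since $14400j/n\le1/2$, iterating $3j$ times gives $\pi_0\le2\beta+(14400j/n)^{3j}\le(15000j/n)^{3j}$.\qed

\subsection{Proof of Corollary~\ref{cor:regular}}

Let $A_G(\theta)=2^{n/2}\langle0|H^{\otimes n}|G,\theta\rangle$, so that $m_2=\ex|A_G(\theta)|^4$. For every integer $w\ge0$ we have $(-1)^{\binom w2}=\frac{1-i}2\,i^w+\frac{1+i}2\,(-i)^w$. So the complement $\bar G$ satisfies
\[
A_{\bar G}(\theta)=\tfrac{1-i}2\,A_G(\theta+\tfrac\pi2{\bf1})+\tfrac{1+i}2\,A_G(\theta-\tfrac\pi2{\bf1}).
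\]
By Minkowski's inequality, taking complements increases $m_2$ by a factor of at most $4$. We may thus assume that $3\le d\le(n-1)/2$. If $m_2\to\infty$ along a sequence of pairs $(n,d)$, then $n\to\infty$, and along a subsequence either $d$ is constant or $d\to\infty$. The first possibility contradicts the bound of~\cite{GHH} quoted in the introduction. The second contradicts Theorem~\ref{thm:regular} with $t=2$.\qed

\section{Future research}

The restriction $t\le\frac15\log_2n$ comes from~\eqref{far}, where we pay for the number of types. Once $4^t$ is comparable with $n$, grouping configurations by type is no longer useful, and increasing $r$ does not help our argument. We expect that $\C(n,r)$ is an approximate $t$-design for $t$ up to a constant multiple of $r\log n$, with error $n^{-\Omega(r)}$. This would complete the proof of Conjecture~\ref{con}.

It would also be interesting to find the largest constant $c$ for which depth two gives $t$-designs with vanishing error for $t\le c\log_2n$, and to decide whether the random angles can be replaced by a single fixed non-Clifford angle and random signs.

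\end{document}
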